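\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Positive surfaces and twists]{Positive surfaces and nonexistence of twists generating exotic 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Any two smooth structures on a simply connected closed 4-manifold differ by a cork twist. Yasui proved, however, that for each $n$ there are simply connected closed 4-manifolds whose smooth structures cannot all be obtained by twisting one submanifold $W$ with $b_1(\partial W)<n$. We give a short proof of his theorem which follows a single surface. If $b_1(\partial W)<b_2^+$, then some surface of positive self-intersection misses $\partial W$, whereas the elliptic surface $E(k)$ has exotic copies in which every such surface has large genus. The same argument weakens the hypotheses of his theorems on surgeries and on varying embeddings for closed 4-manifolds.
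\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A basic way to change the smooth structure of a 4-manifold is to cut out a compact codimension zero submanifold and to put it back by another gluing map. By the cork theorem (\cite{CFHS}, \cite{M}), any two homeomorphic simply connected closed smooth 4-manifolds are related in this way, and the submanifold can be taken to be contractible. Gompf~\cite{G} showed that one contractible submanifold can even account for infinitely many smooth structures. In the opposite direction, Tange~\cite{T} found infinite exotic families which do not arise from the powers of a cork twist, and Yasui~\cite{Y} obtained an obstruction which allows arbitrary gluing maps and non-contractible submanifolds. The purpose of this paper is to simplify the proof of Yasui's theorem.

\subsection{Twists along a fixed submanifold}
We adopt the terminology of \cite{Y}. All manifolds and embeddings are smooth.

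\begin{definition}
Let $W$ be a compact codimension zero submanifold of an oriented 4-manifold $X$. Both $W$ and $\partial W$ may be disconnected. A \textit{twist} of $X$ along $W$ is a manifold $(X-\operatorname{int}W)\cup_f W$, where $f$ is a self-diffeomorphism of $\partial W$, with an orientation extending that of $X-\operatorname{int}W$. The map $f$ may permute components and reverse orientations. A family of oriented 4-manifolds is \textit{generated from $X$ by twisting $W$} if all its members are such twists, up to orientation preserving diffeomorphism.
\end{definition}

Write $\mathcal{S}(X)$ for the set of oriented diffeomorphism types of 4-manifolds that admit an orientation preserving homeomorphism to $X$. Yasui asked whether $\mathcal{S}(X)$ can be generated by twisting a single submanifold, and his main result is the following partial answer.

\begin{theorem}[Yasui {\cite[Theorem~1.3]{Y}}]\label{thm:main}
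Given a positive integer $n$, there are infinitely many pairwise non-homeomorphic simply connected closed oriented 4-manifolds $X$ with the following property: if $W\subset X$ is a compact, possibly disconnected, codimension zero submanifold with $b_1(\partial W)<n$, then $\mathcal{S}(X)$ is not generated from $X$ by twisting $W$.
\end{theorem}

We prove it in an explicit form. Let $E(k)$ be the simply connected elliptic surface without multiple fibers whose Euler characteristic is $12k$. It has $b_2^+=2k-1$ and $b_2^-=10k-1$.

\begin{theorem}\label{thm:twist}
Let $k\geq 2$, and let $W$ be a compact codimension zero submanifold of a closed oriented 4-manifold $Z$. If $b_1(\partial W)<2k-1$, then $\mathcal{S}(E(k))$ is not generated from $Z$ by twisting $W$.
\end{theorem}

The proof in \cite{Y} is built on the adjunction $n$-genus, which is the minimum, over all rational bases of $H_2$, of the $n$-th largest value of $2g(v)-v\cdot v$ on the basis. Here $g(v)$ is the minimal genus of $v$. This invariant is bounded from above by assembling a basis in every twist, and from below by testing every basis against Seiberg-Witten basic classes. Since a basis may contain classes of negative square, the lower bound uses the simple type condition and the adjunction inequality of Ozsv\'ath and Szab\'o~\cite{OS}.

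We keep two ideas from \cite{Y}: surfaces disjoint from $\partial W$ survive all twists, and knot surgeries on several tori in $E(k)$ force large genera. The simplification comes from using exactly $b_2^+$ tori. Then \emph{every} surface of positive self-intersection intersects one of the tori algebraically, and so has large genus. Hence one surviving surface gives a contradiction, and a dimension count supplies that surface. The adjunction $n$-genus and both of its estimates are no longer needed, nor are surfaces of negative square or the simple type condition.

The closest precedent for our genus estimate is due to Stipsicz~\cite{S}. He performed logarithmic transformations in three disjoint nuclei of $E(2)$, and combined the adjunction inequality with the negative definiteness of their complement to obtain 4-manifolds containing no Gompf nucleus $N(2)$. Proposition~\ref{prop:estimate} uses the same mechanism.

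\subsection{Surgeries and varying embeddings}
A \textit{surgery} on $W\subset X$ replaces $W$ with an arbitrary compact oriented 4-manifold having the same oriented boundary. A few more lines give the following.

\begin{theorem}\label{thm:more}
Let $k\geq 2$, and let $W$ be a compact oriented 4-manifold.
\begin{enumerate}
\item If $W\subset E(k)$ and $b_2(W)<2k-1$, then some member of $\mathcal{S}(E(k))$ is not obtained from $E(k)$ by a surgery on $W$.
\item If $b_2(W)-b_1(\partial W)>10k-1$, then some member of $\mathcal{S}(E(k))$ contains no embedded copy of $W$, regardless of orientations. In particular, it is not a twist of $E(k)$ along any copy of $W$.
\end{enumerate}
\end{theorem}

Part (1) gives \cite[Theorem~1.8]{Y} with the hypothesis $b_2(W)+3b_1(\partial W)<n$ relaxed to $b_2(W)<n$. Part (2) for $k=n+1$ gives \cite[Theorem~1.11]{Y} with $b_2(W)-4b_1(\partial W)>11n+10$ relaxed to $b_2(W)-b_1(\partial W)>10n+9$. The criteria of \cite{Y} also apply to other exotic families, including Stein 4-manifolds with boundary, which we do not treat.

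\section{Positive surfaces}\label{sec:positive}
This section fixes our conventions and finds the surface that we will follow.

\begin{definition}
A \textit{positive surface} in an oriented 4-manifold is an embedded closed connected oriented surface $\Sigma$ with $\Sigma\cdot\Sigma>0$.
\end{definition}

An oriented 4-manifold, compact or not, contains a positive surface as soon as it has a rational second homology class of positive square. Indeed, a non-zero multiple of the class is represented by an embedded closed oriented surface (cf.\ \cite{GS}), and some component of this surface has positive square.

The genera of positive surfaces also enter the genus profile of Stipsicz and Szab\'o~\cite{SS}, who used it to distinguish exotic elliptic surfaces. We bound these genera by the adjunction inequality in the form below. Basic classes are regarded as homology classes through Poincar\'e duality.

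\begin{theorem}[\cite{KM}, \cite{MST}]\label{thm:adjunction}
Let $\kappa$ be a Seiberg-Witten basic class of a closed connected oriented 4-manifold with $b_2^+>1$. Then every positive surface $\Sigma$ of genus $g\geq 1$ in this manifold satisfies
\[
2g-2\geq \Sigma\cdot\Sigma+|\kappa\cdot\Sigma|.
\]
\end{theorem}

\begin{lemma}\label{lem:avoid}
Let $A$ be a compact submanifold of a closed oriented 4-manifold $X$. If $b_2(A)<b_2^+(X)$, then $X-A$ contains a positive surface.
\end{lemma}
\begin{proof}
By the exact sequence
\[
H_2(X-A;\mathbb{Q})\to H_2(X;\mathbb{Q})\to H_2(X,X-A;\mathbb{Q})\cong H^2(A;\mathbb{Q}),
\]
the image of the first map has codimension at most $b_2(A)$. It therefore meets a positive definite subspace of dimension $b_2^+(X)$ non-trivially.
\end{proof}

\section{Positive surfaces, twists and surgeries}\label{sec:twists}
Throughout this section, $X$ is a closed connected oriented 4-manifold, and $X_1,X_2,\dots$ are members of $\mathcal{S}(X)$ such that
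\begin{equation}\tag{$*$}\label{eq:star}
\text{every positive surface in $X_d$ has genus greater than $d$.}
\end{equation}
We show that such a sequence cannot be produced from a small submanifold. Twists come first.

\begin{theorem}\label{thm:criterion}
Let $W$ be a compact codimension zero submanifold of a closed oriented 4-manifold $Z$ with $b_1(\partial W)<b_2^+(X)$. Then $X_d$ is a twist of $Z$ along $W$ for only finitely many $d$.
\end{theorem}
\begin{proof}
The manifold $U=Z-\partial W$ has finitely many components, and hence finitely many orientations. For each orientation for which $U$ contains a positive surface, choose one such surface. Let $g$ be an upper bound for the genera of the chosen surfaces.

Suppose that $X_d$ is a twist of $Z$ along $W$. Then $X_d$ contains a copy $Y$ of $\partial W$ such that $X_d-Y$ is diffeomorphic to $U$. Poincar\'e duality gives $b_2(Y)=b_1(Y)<b_2^+(X_d)$, so $X_d-Y$ contains a positive surface by Lemma~\ref{lem:avoid}. Thus the orientation that $U$ inherits from $X_d$ is one for which we chose a surface. The chosen surface is a positive surface in $X_d$ of genus at most $g$, and \eqref{eq:star} gives $d<g$.
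\end{proof}

The next statement is used only for Theorem~\ref{thm:more}.

\begin{theorem}\label{thm:criterion2}
Let $W$ be a compact oriented 4-manifold.
\begin{enumerate}
\item If $W\subset X$ and $b_2(W)<b_2^+(X)$, then $X_d$ is obtained from $X$ by a surgery on $W$ for only finitely many $d$.
\item If $b_2(W)-b_1(\partial W)>b_2^-(X)$, then $W$ embeds in $X_d$, with any orientations of its components, for only finitely many $d$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Lemma~\ref{lem:avoid} gives a positive surface in $X-W$. It survives every surgery on $W$, so its genus bounds $d$.

(2) Suppose that $W\subset X_d$. By the Mayer-Vietoris sequence, the kernel of $H_2(W;\mathbb{Q})\to H_2(X_d;\mathbb{Q})$ lies in the image of $H_2(\partial W;\mathbb{Q})$. So the image of $H_2(W;\mathbb{Q})$ has dimension at least $b_2(W)-b_1(\partial W)>b_2^-(X_d)$, and it meets a maximal positive definite subspace non-trivially. Thus $\operatorname{int}W$ contains a positive surface for the orientation inherited from $X_d$. As in the previous proof we get $d<g$, where $g$ is now chosen for $U=\operatorname{int}W$.
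\end{proof}

\section{Estimating genera of positive surfaces}\label{sec:estimate}
We verify \eqref{eq:star} by one application of the adjunction inequality.

\begin{proposition}\label{prop:estimate}
Let $X$ be a closed connected oriented 4-manifold with $b_2^+(X)=r>1$, and let $d\geq 1$ be an integer. Let $v_1,\dots,v_r\in H_2(X;\mathbb{Z})$ be linearly independent classes with $v_i\cdot v_j=0$ for all $i,j$. Suppose that there are integers $a_1,\dots,a_r\geq 2d$ such that $\pm a_1v_1\pm\dots\pm a_rv_r$ is a basic class for every choice of signs. Then every positive surface in $X$ has genus greater than $d$.
\end{proposition}
\begin{proof}
Otherwise, after adding trivial handles, we have a positive surface $\Sigma$ of genus exactly $d$. For a suitable choice of signs, Theorem~\ref{thm:adjunction} gives
\[
2d-2\;\geq\;\sum_{i=1}^r a_i\,|v_i\cdot\Sigma|\;\geq\;2d\sum_{i=1}^r|v_i\cdot\Sigma|.
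\]
Hence $v_i\cdot\Sigma=0$ for all $i$. Then $[\Sigma],v_1,\dots,v_r$ span an $(r+1)$-dimensional positive semidefinite subspace of $H_2(X;\mathbb{Q})$. This is impossible, because $H_2(X;\mathbb{Q})$ has a negative definite subspace of codimension $r$.
\end{proof}

\section{Examples}\label{sec:examples}
Fix $k\geq 2$, and put $r=2k-1=b_2^+(E(k))$. The results of the introduction reduce to the following statement.

\begin{theorem}\label{thm:example}
There are members $X_1,X_2,\dots$ of $\mathcal{S}(E(k))$ satisfying \eqref{eq:star}.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:twist} and \ref{thm:more}]
Applying Theorems~\ref{thm:criterion} and \ref{thm:criterion2} to this sequence gives Theorems~\ref{thm:twist} and \ref{thm:more}. For Theorem~\ref{thm:main}, take $X=Z=E(k)$ in Theorem~\ref{thm:twist}, where $k$ is any integer greater than $n$. These manifolds are simply connected and have distinct Euler characteristics.
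\end{proof}

It remains to construct the sequence. We recall two standard ingredients.

\subsection{Tori in elliptic surfaces}
We use a fiber of $E(k)$ and $2(k-1)$ rim tori. These tori are well known (see \cite{GM} and \cite[Section~3.1]{GS}), and we describe them only so that the property we need can be checked directly.

\begin{lemma}\label{lem:tori}
There are disjoint embedded tori $T_1,\dots,T_r$ of square zero and singular spheres $S_1,\dots,S_r$ in $E(k)$ such that $T_1$ is a regular fiber, and each $S_i$ meets $T_i$ transversely in one point and misses the other tori.
\end{lemma}
\begin{proof}
View $E(k)$ as the fiber sum of $k$ copies of $E(1)$, each having a cusp fiber, and fix a section. The $k$ pieces are joined by $k-1$ necks $(\mathbb{R}/\mathbb{Z})^3\times[0,4]$. On each neck take coordinates $(x_1,x_2,x_3,s)$ in which the fibration is the projection to $(x_3,s)$. After a fiberwise translation, the section is given by $x_1=x_2=0$. For $j=1,2,3$, consider the torus and the annulus
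\[
R_j=\{x_j=\tfrac12,\ s=j\},\qquad A_j=\{x_l=0\text{ for both }l\neq j\}.
\]
The tori $R_j$ are disjoint and have square zero. The annulus $A_j$ meets $R_j$ transversely in one point and misses the other two tori.

Let $T_1$ be the fiber $R_3$ of the first neck, and let $T_2,\dots,T_r$ be the tori $R_1,R_2$ of all the necks. The section meets each neck in $A_3$, so it serves as $S_1$. For $j=1,2$, each boundary circle of $A_j$ lies in a regular fiber. It is null-homotopic in the adjacent piece, since it can be moved into the simply connected neighborhood of a cusp fiber. Capping off these annuli inside the pieces gives $S_2,\dots,S_r$.
\end{proof}

\subsection{Knot surgery}
For a simply connected closed oriented 4-manifold $X$ with $b_2^+>1$, we write the Seiberg-Witten invariant as the element $\mathcal{SW}_X=\sum_\kappa SW_X(\kappa)\exp(\kappa)$ of the group ring of $H_2(X;\mathbb{Z})$, up to an overall sign. The basic classes are those with non-zero coefficients. With $t_i=\exp([T_i])$, we have
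\[
\mathcal{SW}_{E(k)}=(t_1-t_1^{-1})^{k-2}
\]
(see \cite[Lecture~2]{FS2}).

Let $T\subset X$ be a torus of square zero, and let $K\subset S^3$ be a knot with symmetrized Alexander polynomial $\Delta_K$. The knot surgery $X_K$ is obtained by replacing a tubular neighborhood $\nu T$ with $S^1\times(S^3-\nu K)$, so that a longitude of $K$ is glued to a meridian of $T$. Collapsing the knot exterior to a solid torus identifies $H_2(X_K;\mathbb{Z})$ with $H_2(X;\mathbb{Z})$. This identification preserves the intersection form and the classes of cycles in $X-\nu T$.

\begin{theorem}[Fintushel-Stern \cite{FS1}; for this form see {\cite[Lecture~3]{FS2}}]\label{thm:knot}
Let $X$ and $T$ be as above, and assume that $[T]\neq 0$ and $\pi_1(X-T)=1$. Then $X_K\in\mathcal{S}(X)$, and $\mathcal{SW}_{X_K}=\mathcal{SW}_X\cdot\Delta_K(t^2)$, where $t=\exp([T])$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
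Let $K$ be the $(2,2d+1)$ torus knot, so that $\Delta_K(t)=t^d-t^{d-1}+\dots+t^{-d}$. Define $X_d$ by performing knot surgeries with $K$ successively on $T_1,\dots,T_r\subset E(k)$, using thin tubular neighborhoods.

The surgeries before the $i$-th one do not touch $T_i$ or $S_i$. At the $i$-th step, the sphere $S_i$ shows that $[T_i]\neq0$ and that a meridian of $T_i$ is null-homotopic in the complement of $T_i$. The ambient manifold is simply connected by induction, so this complement is simply connected as well. Thus Theorem~\ref{thm:knot} applies at every step. We conclude that $X_d\in\mathcal{S}(E(k))$ and
\[
\mathcal{SW}_{X_d}=(t_1-t_1^{-1})^{k-2}\,\Delta_K(t_1^2)\,\Delta_K(t_2^2)\cdots\Delta_K(t_r^2).
\]
The classes $v_i=[T_i]$ satisfy $v_i\cdot v_j=0$, and they are linearly independent because of the dual spheres. Hence $t_1,\dots,t_r$ are independent variables. Taking the highest or the lowest power of each variable, we see that
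\[
\pm(2d+k-2)v_1\pm 2d\,v_2\pm\dots\pm 2d\,v_r
\]
is a basic class of $X_d$ for every choice of signs. Since $b_2^+(X_d)=r$, Proposition~\ref{prop:estimate} gives \eqref{eq:star}.
\end{proof}

\end{document}
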